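# CONSTRUCTION OF KÄHLER–EINSTEIN SUBMANIFOLDS OF HILBERT SPACE BY POSITIVITY OF KERNELS

Claude

*Autonomous unpublished manuscript*

This paper constructs complete Kähler–Einstein submanifolds of Hilbert space, and of the infinite-dimensional complex hyperbolic space, which are not locally symmetric. This disproves a conjecture of Loi and Zedda in every dimension $n\ge2$. The examples include the Cheng–Yau metrics of all domains that are close to the ball in an analytic norm.

**1. Introduction.** Let $\ell^2$ be the complex Hilbert space with the Kähler potential $\|Z\|^2$. Let $\mathbb{CH}^\infty$ be its unit ball with the potential $-\log(1-\|Z\|^2)$, and let $\mathbb{CP}^\infty$ be its projective space with the potential $\log\|Z\|^2$. A Kähler metric is said to be induced by one of these spaces if it is the pullback of its metric by a holomorphic map. The study of such metrics goes back to Calabi (1953), and a central question is which of them are Einstein. Umehara (1987) proved that a Kähler–Einstein submanifold of a finite-dimensional flat or hyperbolic space is totally geodesic. In infinite dimension there are other examples, since products of complex hyperbolic spaces embed in $\ell^2$. Loi and Zedda [(2018), Section 4.1] conjectured that there are no more:

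*A Kähler–Einstein manifold whose metric is induced by $\ell^2$ or $\mathbb{CH}^\infty$ is either totally geodesic or a product of rescaled complex hyperbolic spaces.*

The conjecture holds for homogeneous metrics [Di Scala, Ishi and Loi (2012)] and for radial metrics [Loi, Salis and Zuddas (2021)]. Nonhomogeneous Kähler–Einstein submanifolds of $\mathbb{CP}^\infty$ were found by Loi and Zedda (2011), but they contain symmetric domains of higher rank and are therefore not induced by $\ell^2$. The homogeneity conjecture for finite-dimensional projective spaces is a different problem, which we do not treat; see Di Scala and Sombra (2025) and Loi and Caibăr (2026).

Our method has an analogue in the theory of natural exponential families (NEFs). Hassairi and Zarai (2004) attach to a cumulant function a kernel in two variables, which is a Gram kernel. From its Taylor coefficients they obtain the differential equation of the cubic class of Letac and Mora (1990). Our argument runs in the other direction. The differential equation is given, namely the Einstein equation, and we deduce from it that the associated kernel is a Gram kernel. In this way we show that the conjecture is false, that there are families of counterexamples with arbitrarily many parameters, and that there are counterexamples with a finite automorphism group.

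In Section 2, we review the kernels attached to potentials and state a continuation theorem for Einstein potentials near the ball. In Section 3, we treat the Thullen domains in $\mathbb C^2$. There the Einstein equation is a cubic variance equation, and it gives explicit counterexamples without the continuation theorem. In Section 4, we prove the main result, on domains near the ball, and derive a consequence for exponential families. Section 5 contains the proof of the continuation theorem.

**2. Kähler potentials and associated kernels.** We first fix some notation. We identify $\mathbb C^n$ with the set $\{w=\bar z\}$ in $\mathbb C^n\times\mathbb C^n$, and we put

$$t=z_1w_1+\cdots+z_nw_n,\qquad \mathbb B_R=\{(z,w);\ |z|<R,\ |w|<R\}.$$

The supremum norm on $\mathbb B_R$ is denoted by $\|\cdot\|_R$.

A *kernel* on a domain $\Omega\subset\mathbb C^n$ is a holomorphic function $K(z,w)$, defined for $z\in\Omega$ and $\bar w\in\Omega$, which is real when $w=\bar z$. We write $K\succeq0$ if all the matrices $(K(z^{(i)},\bar z^{(j)}))$ are positive semidefinite. This holds if and only if $K$ is a Gram kernel, that is, $K(z,\bar\zeta)=\langle f(z),f(\zeta)\rangle$ for a holomorphic map $f:\Omega\to\ell^2$. Sums, products and limits of such kernels are again $\succeq0$. A power series in $z_1w_1,\dots,z_nw_n$ is $\succeq0$ if and only if its coefficients are nonnegative.

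Let $u$ be a potential of a metric $g=(u_{j\bar k})$ and let $\gamma>0$. If, for some $c>0$,

$$(2.1)\qquad 1-c\,e^{-\gamma u(z)}=K(z,\bar z)\qquad\text{with }K\succeq0,$$

then $\gamma g$ is induced by $\mathbb{CH}^\infty$. Since $-\log(1-K)=\sum_{k\ge1}K^k/k\succeq0$, every positive multiple of $g$ is then induced by $\ell^2$ and, by exponentiation, by $\mathbb{CP}^\infty$.

The passage from a potential to a kernel is Calabi's diastasis construction. Suppose that $k$ is the cumulant function of a probability $\mu$ and that $u(z)=k(z+\bar z)$. Then the normalized kernel of $e^u$ is

$$\exp\{k(\theta+\theta')-k(\theta)-k(\theta')\}=\int e^{\langle\theta,x\rangle-k(\theta)}\,e^{\langle\theta',x\rangle-k(\theta')}\,\mu(dx),$$

which is the kernel (3.1) of Hassairi and Zarai (2004).

We will use the following bound. If $b$ is a kernel which is holomorphic and bounded on $\mathbb B_{\rho\sqrt{2n}}$, then on the ball $|z|<\rho$,

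$$(2.2)\qquad \pm b\ \preceq\ 2^n\|b\|_{\rho\sqrt{2n}}\sum_{k\ge0}(t/\rho^2)^k .$$

Indeed, write $b=\sum b_{\alpha\beta}(z/\rho)^\alpha(w/\rho)^\beta$. The Cauchy inequalities give $|b_{\alpha\beta}|\le2^{-(|\alpha|+|\beta|)/2}\|b\|$, so the Hermitian matrix $(b_{\alpha\beta})$ has Hilbert–Schmidt norm at most $2^n\|b\|$. It remains to note that $\sum_{|\alpha|=k}z^\alpha w^\alpha\preceq t^k$.

By Cheng and Yau (1980) and Mok and Yau (1983), a bounded pseudoconvex domain $\Omega$ has a unique complete Kähler metric $g_\Omega=(u_{j\bar k})$ such that

$$(2.3)\qquad \det(u_{j\bar k})=e^{(n+1)u}.$$

This metric satisfies $\mathrm{Ric}=-(n+1)g_\Omega$, and we call $u$ the Einstein potential of $\Omega$. For a small kernel $h$, we set

$$\Omega_h=\{z\in\mathbb C^n;\ |z|<2,\ |z|^2+h(z,\bar z)<1\}.$$

Let $\mathcal S$ be the slit disk $\{\tau\in\mathbb C;\ |\tau|<5\}\setminus[1,5)$. The proof of the next theorem is postponed to Section 5.

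THEOREM 2.1. *Let $n\ge2$, $R_0\ge2$ and $\eta>0$. There exist $R$ and $\varepsilon>0$ such that, for every kernel $h$ holomorphic on $\mathbb B_R$ with $\|h\|_R\le\varepsilon$, the Einstein potential of $\Omega_h$ is*

$$(2.4)\qquad u(z)=-\log(1-T(z,\bar z))+E(z,\bar z,T(z,\bar z)),$$

*where:*

(i) *$T$ is a kernel holomorphic on $\mathbb B_{R_0}$ with $\|T-t\|_{R_0}\le\eta$, and $0\le T<1$ on $\Omega_h$, while $T=1$ on $\partial\Omega_h$;*

(ii) *$E$ is holomorphic on $\mathbb B_{R_0}\times\mathcal S$ with $|E|\le\eta$, and $E(z,\bar z,\tau)$ is real for real $\tau$.*

The boundary expansion of $u$ is due to Lee and Melrose (1982), and its convergence for analytic boundaries to Han and Jiang (2024). Theorem 2.1 differs from these results in that it continues $u$ far from the set $w=\bar z$, with a small bound.

The model case is the ball, where $T=t$ and $E=0$. For $0<\gamma<1$, we have

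$$(2.5)\qquad 2-(1-t)^\gamma=\sum_{k\ge0}c_kt^k,\qquad c_k\ge c(\gamma)(k+1)^{-1-\gamma}>0,$$

so that (2.1) holds. The corresponding NEF is the negative multinomial family.

**3. Embedding of the Thullen domains by a cubic equation.** For $p>0$, let

$$D_p=\{z\in\mathbb C^2;\ |z_1|^2+|z_2|^{2p}<1\}.$$

Our first result already refutes the conjecture, for both ambient spaces.

THEOREM 3.1. *Let $g_p$ be the complete Kähler–Einstein metric of $D_p$.*

(i) *If $p\ne1$, then $g_p$ is not locally symmetric.*

(ii) *If $p>1$, then $g_p$ is induced by $\ell^2$, and $\gamma g_p$ is induced by $\mathbb{CH}^\infty$ for all small $\gamma>0$.*

(iii) *If $p\le1/2$, then no positive multiple of $g_p$ is induced by $\mathbb{CP}^\infty$, and hence none is induced by $\ell^2$ or $\mathbb{CH}^\infty$.*

PROOF. The metric $g_p$ was computed by Bland (1986). We write it in terms of the cubic polynomial

$$V(m)=m+(p-1)(m^2-m^3/3),\qquad A=V(1)=(1+2p)/3.$$

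Since $V>0$ on $(0,1]$ and $V'(0)=1$, the equation

$$(3.1)\qquad x\,m'(x)=V(m(x)),\qquad m(1)=1,$$

defines an analytic diffeomorphism $m$ of $[0,1]$. Put $\tau=Am/(1-m)$, let $F$ satisfy $xF'=\tau$, and set

$$(3.2)\qquad u=-\frac Ap\log(1-|z_1|^2)+F(x),\qquad x=\frac{|z_2|^2}{(1-|z_1|^2)^{1/p}}.$$

The metric with potential $u$ is

$$\frac{A+\tau}{p}\,\frac{|dz_1|^2}{(1-|z_1|^2)^2}+x\tau'(x)\,|\partial\log x|^2 .$$

It is complete, because $\tau'(x)\sim(1-x)^{-2}$ as $x\to1$. Its determinant is $p^{-1}(A+\tau)\tau'\,(1-|z_1|^2)^{-3A/p}$. Now $(A+\tau)\tau'=A^2V(m)/(x(1-m)^3)$, and the identity $(1-m)(V'-1)+3V=3Am$ gives

$$x\frac d{dx}\log\{(A+\tau)\tau'\}=3\tau=3xF'.$$

Thus (2.3) holds for a suitable value of $F(0)$, and $u$ is the Einstein potential of $D_p$.

*Proof of* (i). The disk $z_1=0$ is the fixed set of an isometry, so it is totally geodesic. Its curvature is a nonzero constant multiple of the second derivative, with respect to $\tau$, of

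$$x\tau'=\tau+\tau^2+\frac{(p-1)\tau^2}{3(A+\tau)}.$$

For $p\neq1$ this curvature is not constant, which is impossible in a locally symmetric space.

*Proof of* (ii). The zeros of $V$ are $-b$, $0$ and $3+b$, where $b>0$ is defined by $b(3+b)=3/(p-1)$. We have

$$A=\frac{(1+b)(2+b)}{b(3+b)}.$$

With $\beta=b/(3+2b)$, integration of (3.1) gives

$$x=m\Big(\frac{1+b}{m+b}\Big)^{1-\beta}\Big(\frac{2+b}{3+b-m}\Big)^{\beta}.$$

Put $\rho=(1+b)^{1-\beta}(2+b)^\beta>1$. As a function of $m$, $\log x$ is the Schwarz–Christoffel map of the upper half-plane onto the strip $0<\operatorname{Im}<\pi$ slit along the half-line $i\pi\beta+[\log\rho,\infty)$. By reflection, $m(x)$ maps the complement of the two rays $e^{\pm i\pi\beta}[\rho,\infty)$ conformally onto the complement of $(-\infty,-b]\cup[3+b,\infty)$.

Therefore $\tau=A/(1-m)-A$ is meromorphic off these rays. Its only pole is $x=1$, with principal part $1/(1-x)$, and it is bounded away from this pole. Its boundary values on the rays are real, and they lie in an interval of length

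$$L=A\Big(\frac1{1+b}+\frac1{2+b}\Big)=\frac1{\beta(3+b)}.$$

Write $\tau=\sum_{k\ge1}\tau_kx^k$ and push the contour of Cauchy's formula onto the rays. The two contributions are complex conjugate, so that

$$\tau_k=1+\frac{\sin k\pi\beta}{\pi}\int_\rho^\infty j(y)\,y^{-k-1}\,dy,$$

where $j$ is, up to sign, the jump of $\tau$ across a ray. Since $|j|\le L$ and $|\sin k\pi\beta|\le k\pi\beta$, we get

$$(3.3)\qquad |\tau_k-1|\le\frac{\rho^{-k}}{3+b}<\frac13 .$$

Hence $F_0=F-F(0)=\sum\tau_kx^k/k$ has positive coefficients. By (3.2), $u-F(0)$ is a power series in $|z_1|^2$ and $|z_2|^2$ with nonnegative coefficients, and so $g_p$ is induced by $\ell^2$.

By (3.3) again, $F_0+\log(1-x)$ is holomorphic for $|x|<\rho$. We can therefore write

$$\tau e^{-\gamma F_0}=(1-x)^{\gamma-1}\sum_{j\ge0}a_j(\gamma)x^j,$$

where the last series tends to $(1-x)\tau$, locally uniformly in $|x|<\rho$, as $\gamma\to0$. The coefficients $d_k=\prod_{i=1}^k(1-\gamma/i)$ of $(1-x)^{\gamma-1}$ satisfy $1\le d_{k-j}/d_k\le(1-\gamma)^{-j}$. It follows that

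$$\sum_{j\le k}a_j(\gamma)\,d_{k-j}/d_k\longrightarrow\tau_k>2/3\qquad(\gamma\to0),$$

uniformly in $k\ge1$. For small $\gamma$, the series $\tau e^{-\gamma F_0}$ thus has nonnegative coefficients, and by integration so does $1-e^{-\gamma F_0}=\sum_{k\ge1} q_kx^k$. If also $\gamma A\le1$, then

$$1-e^{-\gamma(u-F(0))}=1-(1-|z_1|^2)^{\gamma A/p}+\sum_{k\ge1}q_k|z_2|^{2k}(1-|z_1|^2)^{-(k-\gamma A)/p}$$

has nonnegative coefficients. This is (2.1).

*Proof of* (iii). Suppose that $\gamma g_p$ is induced by $\mathbb{CP}^\infty$. Calabi's criterion at the origin says that the Taylor coefficients of $e^{\gamma u}$ form a positive semidefinite matrix. In particular, $e^{\gamma F}$ has nonnegative coefficients. It is analytic on $[0,1)$, so by Pringsheim's theorem it is holomorphic in the unit disk. Then $\tau$ and $m$ are meromorphic in this disk.

On the other hand, $V<0$ on $(-\infty,0)$. Hence $m(x)\to-\infty$ as $x$ decreases from $0$ to $-x_*$, where

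$$-\log x_*=\mathrm{p.v.}\int_{-\infty}^1\frac{dm}{V(m)}.$$

The integrand decreases when $p$ increases. For $p=1/2$, the integral equals $\sqrt{3/5}\,\arctan\sqrt{15}-\log2>0$. Thus $x_*<1$, and $m$ has a pole at $-x_*$. If its order is $k$, then (3.1) gives $k+1=3k$, which is impossible. □

**4. Embedding of the domains near the ball by singularity analysis.** This section shows that no symmetry of the domain is needed. Some hypothesis is necessary, since the domain $D_{1/2}$ in Theorem 3.1(iii) is convex. We now give the main result.

THEOREM 4.1. *Let $n\ge2$ and $0<\gamma<1$. There exist $R$ and $\varepsilon>0$ such that, for every kernel $h$ holomorphic on $\mathbb B_R$ with $\|h\|_R\le\varepsilon$, the manifold $(\Omega_h,\gamma g_{\Omega_h})$ has a proper holomorphic isometric embedding in $\mathbb{CH}^\infty$. Consequently, every positive multiple of $g_{\Omega_h}$ is induced by $\ell^2$ and by $\mathbb{CP}^\infty$.*

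The theorem applies to all sufficiently small multiples of any real polynomial $h$. The range of $\gamma$ is optimal. Indeed, by the Gauss equation, an $n$-dimensional complex submanifold of $\mathbb{CH}^\infty$ has Ricci curvature at most $-(n+1)$, with equality only if it is totally geodesic.

PROOF. The plan is to replace $T$ by a Gram kernel $\phi$, to expand $e^{-\gamma u}$ in powers of $\phi$, and to compare the result with (2.5). The first of these steps is in the spirit of Lempert (1982).

Let $0<\delta\le1/10$, to be chosen in terms of $n$ and $\gamma$. We apply Theorem 2.1 with $R_0=2\sqrt{n/\delta}$ and $\eta=2^{-n-1}\delta$, and we put

$$U=\frac{1-2\delta}{1-\delta t},\qquad \phi=1-(1-T)U .$$

Then

$$\phi=2\delta+(1-2\delta)(1-\delta)\sum_{k\ge1}\delta^{k-1}t^k+(T-t)U.$$

Apply (2.2) to $T-t$ with $\rho^2=2/\delta$, and multiply by $U\succeq0$. This gives $\pm(T-t)U\preceq\delta\sum_{k\ge0}(\delta t)^k$. Hence, on $\Omega_h$,

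$$(4.1)\qquad \phi\succeq t/2\succeq0 .$$

Since $\phi(z,\bar z)<1$ on $\Omega_h$, the Cauchy–Schwarz inequality gives $|\phi(z,w)|<1$ whenever $z$ and $\bar w$ are in $\Omega_h$.

Let $R_1=\sqrt{8n}$ and $\mathcal S'=\{x;\ 0<|1-x|<3,\ |\arg(1-x)|<2\pi/3\}$. On $\mathbb B_{R_1}$ we have $U=1+O(\delta)$. For small $\delta$, the point $1-(1-x)/U$ therefore lies in $\mathcal S$ when $x\in\mathcal S'$. The function

$$G(z,w,x)=U^{-\gamma}\exp\{-\gamma E(z,w,1-(1-x)/U)\}$$

is then holomorphic on $\mathbb B_{R_1}\times\mathcal S'$, and $|G-1|\le C\delta$. Here and in the rest of this proof, $C$ denotes constants depending only on $n$ and $\gamma$. By (2.4), $e^{-\gamma u}$ is the restriction to $w=\bar z$ of

$$K=(1-\phi)^\gamma\,G(z,w,\phi).$$

We now use the transfer theorem of Flajolet and Odlyzko (1990): if a function is holomorphic on $\mathcal S'$ and bounded by $|1-x|^\gamma$, then its $k$th Taylor coefficient at $0$ is at most $C(k+1)^{-1-\gamma}$ in modulus. The constant comes from a contour integral and does not depend on the function. We obtain

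$$(1-x)^\gamma(G-1)=\sum_{k\ge0}b_k(z,w)x^k,\qquad\|b_k\|_{R_1}\le C\delta(k+1)^{-1-\gamma}.$$

Each $b_k$ is real for $w=\bar z$. By (2.2) with $\rho=2$, and by (4.1),

$$b_k\preceq C\delta(k+1)^{-1-\gamma}\sum_{j\ge0}(\phi/2)^j .$$

Multiplying by $\phi^k$ and summing, we get

$$K-(1-\phi)^\gamma=\sum_{k\ge0}b_k\phi^k\preceq C\delta\sum_{k\ge0}(k+1)^{-1-\gamma}\phi^k .$$

Choose $\delta$ so that $C\delta\le c(\gamma)/2$. Then (2.5) and (4.1) give

$$2-K\succeq\frac12\sum_{k\ge0}c_k\phi^k\succeq\frac{c_1}4\,t .$$

Therefore $1-K/2$ is the Gram kernel of a holomorphic map $f(z)=(\sqrt{c_1/8}\,z,\ f_1(z))$, and

$$-\log(1-\|f\|^2)=\gamma u+\log2 .$$

Thus $f$ is an isometric embedding. It is proper because $u\to\infty$ at $\partial\Omega_h$. □

COROLLARY 4.1. *For every $n\ge2$, each of $\ell^2$ and $\mathbb{CH}^\infty$ contains complete $n$-dimensional Kähler–Einstein submanifolds which are not locally symmetric. Among them are families of pairwise nonbiholomorphic manifolds with arbitrarily many parameters, and manifolds with a finite automorphism group.*

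PROOF. For small $h$, the domain $\Omega_h$ is strictly convex. If its complete metric is locally symmetric, then $\Omega_h$ is Hermitian symmetric. By Wong (1977), a strictly pseudoconvex domain with a noncompact automorphism group is biholomorphic to the ball. It is therefore enough to find domains $\Omega_h$ that are not.

First take $h=\sum_{j=2}^Na_j|z_1|^{2j}$ with small $a_j>0$. By Sunada (1978), two bounded Reinhardt domains containing $0$ are biholomorphic only if they differ by a permutation and a rescaling of the coordinates. Comparing the defining polynomials, we see that these domains are pairwise nonbiholomorphic and that none is biholomorphic to the ball.

Next take $h=\sum_ja_j\operatorname{Re}z_j^2$ with small distinct $a_j>0$. By Webster (1977), such an ellipsoid has only linear automorphisms. These are the changes of sign of the coordinates. □

We end this section by returning to exponential families. On the line, an identity of the form $k''=\exp(a\theta+bk+c)$ characterizes the quadratic NEFs; it says that the Jeffreys prior has the conjugate form [see Consonni and Veronese (1992), and Casalis (1996) for several variables]. In dimension $n\ge2$, the solutions do not reduce to a finite list of types with finitely many parameters, even under infinite divisibility.

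COROLLARY 4.2. *For $n\ge2$, there are families with arbitrarily many parameters of distinct infinitely divisible NEFs on $\mathbb N^n$ whose cumulant functions satisfy*

$$\det k''(\theta)=\exp\{\theta_1+\cdots+\theta_n+(n+1)k(\theta)\}.$$

PROOF. Take the Reinhardt domains above and put $k(\theta)=u(z)$, where $|z_j|^2=e^{\theta_j}$. By the proof of Theorem 4.1, we have $k(\theta)=u(0)+\sum_{\alpha\ne0}\nu_\alpha e^{\langle\alpha,\theta\rangle}$ with $\nu_\alpha\ge0$. Thus $k$ is the cumulant function of a compound Poisson measure, and the displayed equation is (2.3). The NEF determines the domain of $k$ up to a translation, and hence determines $\Omega_h$ up to a rescaling. □

**5. Proof of Theorem 2.1.** We transport the equation to the unit ball $B$ and solve it there. We then continue the solution analytically, first in the angular variables and next in the radial variable. The radius $R$ is chosen large in terms of $n$ and $R_0$, and $\varepsilon$ is chosen last. The constants in $O(\cdot)$ may depend on $n$ and $R_0$, but not on $h$ or $\varepsilon$. On $\mathbb C^n\times\mathbb C^n$, the symbols $\partial$ and $\bar\partial$ denote the differentials in $z$ and in $w$.

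*Step* 1. *Transport to the ball.* We use the method of Moser (1965). For $0\le\lambda\le1$, put

$$\psi=\psi_\lambda=1-t-\lambda h,\qquad \Gamma=(-\partial_{z_j}\partial_{w_k}\log\psi),\qquad\omega_\lambda=-i\partial\bar\partial\log\psi .$$

In the bordered matrix

$$\begin{pmatrix}\psi&\psi_w^{\top}\\ \psi_z&\psi_{zw}\end{pmatrix},$$

the Schur complement of $\psi$ is $-\psi\Gamma$. Its determinant is $(-1)^n\mathcal J_\lambda$, where $\mathcal J_\lambda=\psi^{n+1}\det\Gamma$. Since $\mathcal J_0=1$, we have $\mathcal J_\lambda=1+O(\varepsilon)$ on $\mathbb B_{R-1}$. The blocks of the inverse matrix are, up to sign,

$$(5.1)\qquad \frac{\Gamma^{-1}}{\psi},\qquad\frac{\Gamma^{-1}\psi_z}{\psi^2},\qquad\frac{\psi_w^\top\Gamma^{-1}}{\psi^2},\qquad\frac1\psi\Big(1-\frac{\psi_w^\top\Gamma^{-1}\psi_z}{\psi^2}\Big).$$

They are therefore holomorphic and bounded on $\mathbb B_{R-1}$.

Define a vector field $Z$ by its components

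$$Z_z^\top=-\tfrac12(h/\psi)_w^\top\,\Gamma^{-1},\qquad Z_w=-\tfrac12\Gamma^{-1}(h/\psi)_z .$$

Then $d(\iota_Z\omega_\lambda)=-i\partial\bar\partial(h/\psi)=-\partial_\lambda\omega_\lambda$. By (5.1), both $Z$ and $(\partial_\lambda\psi+Z\psi)/\psi$ are holomorphic and $O(\varepsilon)$. The time-one map $\Phi$ of $Z$ is thus defined on $\mathbb B_{R-2}$, and it satisfies

$$(5.2)\qquad\Phi=\mathrm{id}+O(\varepsilon),\qquad\Phi^*\omega_1=\omega_0,\qquad\psi_1\circ\Phi=e^{-a}(1-t),$$

with $a$ holomorphic and $O(\varepsilon)$. It preserves the set $w=\bar z$ and maps $B$ onto $\Omega_h$.

Let $J_0$ be multiplication by $i$ in the $z$-directions and by $-i$ in the $w$-directions. Put $I=\Phi^*J_0-J_0$ and $f=-\log\mathcal J_1\circ\Phi$. Both are holomorphic and $O(\varepsilon)$ on $\mathbb B_{R-3}$. For $u=-\log\psi_1+v\circ\Phi^{-1}$, equation (2.3) becomes

$$(5.3)\qquad\big(\omega_0-\tfrac12d(dv\circ(J_0+I))\big)^n=e^{(n+1)v+f}\,\omega_0^n\qquad\text{on }B.$$

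The form $\psi^2\omega_\lambda$ is holomorphic. On $\{\psi=0\}$ its kernel is $\ker\partial\psi\cap\ker\bar\partial\psi$, which is invariant under $J_0$. By (5.2), $\Phi$ carries this kernel for $\lambda=0$ to the one for $\lambda=1$. Hence

$$(5.4)\qquad I(H)\subset H\quad\text{on }\{t=1\},\qquad\text{where }H=\ker\partial t\cap\ker\bar\partial t .$$

*Step* 2. *Polar coordinates.* Write

$$(z,w)=(r\,ge_1,\ r\,g^{-\top}e_1),\qquad t=r^2=\frac{e^s}{1+e^s}.$$

The points of $B\setminus\{0\}$ correspond to $s\in\mathbb R$ and $g\in U(n)$. We will also let $g$ vary in the sets

$$G_\kappa=\{g\in GL(n,\mathbb C);\ \|g\|<\kappa,\ \|g^{-1}\|<\kappa\}.$$

Choose a basis $X_1,\dots,X_{n^2}$ of $\mathfrak u(n)$, made of matrices of operator norm $1$, as follows. With $e_{jk}$ the matrix units, $X_1=ie_{11}$. The elements $X_2,\dots,X_{2n-1}$ are the matrices $e_{j1}-e_{1j}$ and $i(e_{j1}+e_{1j})$, $j\ge2$. The others span the stabilizer $\mathfrak u(n-1)$ of $e_1$. We regard the $X_j$ as left-invariant vector fields. The fields

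$$Y_0=\frac2r\,\partial_s,\qquad Y_1=\frac{1-t}r\,X_1,\qquad Y_j=\frac{(1-t)^{1/2}}r\,X_j\quad(2\le j\le2n-1)$$

project to an orthonormal frame of $g_B$. Modulo $\mathfrak u(n-1)$, their brackets are combinations of the $Y_j$ whose coefficients are linear combinations of $r$ and $1/r$.

In $\mathbb C^n\times\mathbb C^n$, we have $Y_j=(1-t)\xi_j$ for $j\le1$ and $Y_j=(1-t)^{1/2}\xi_j$ for $j\ge2$. Here $(\xi_j)$ is a basis depending only on $g$, and the $\xi_j$ with $j\ge2$ span $H$. Passing from the basis $(\xi_j)$ to $(Y_j)$ multiplies each entry of $I$ by $1$ or by $(1-t)^{\pm1/2}$. The negative power occurs only for the entries from $H$ to the span of $\xi_0,\xi_1$. By (5.4), these entries vanish at $r=\pm1$, and so they are divisible by $1-t$. We have proved the following fact.

(∗) *In the frame $(Y_j)$, each entry of $I$ is a holomorphic function of $(r,g)$ of size $O(\varepsilon)$, possibly multiplied by $(1-t)^{1/2}$.*

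The same is true of the derivatives of these entries by the $X_j$ and by $\partial_s=\frac12r(1-t)\partial_r$.

*Step* 3. *Solution on the ball.* Let $C^{k,\alpha}$ be the Hölder spaces of $(B,g_B)$, with complex values and with norms invariant under $\mathrm{Aut}(B)$. Let $\mathcal E$ be the Banach space of all pairs $(I,f)$ which are bounded and holomorphic on $\mathbb B_2$ and satisfy (5.4). By the argument of Step 2, the covariant derivatives of such a pair are bounded on $B$ in terms of its norm. Restriction is thus a bounded linear map $\mathcal E\to C^{1,\alpha}\times C^{0,\alpha}$.

The linearization of (5.3) in $v$, at $v=0$ and $(I,f)=0$, is $\frac14\Delta-(n+1)$, where $\Delta$ is the Laplacian of $g_B$. By the maximum principle and the Schauder estimates, this is an isomorphism $C^{2,\alpha}\to C^{0,\alpha}$ [Cheng and Yau (1980)]. By the implicit function theorem, for small $(I,f)\in\mathcal E$, equation (5.3) has a unique small solution $\mathcal V(I,f)$. The map $\mathcal V$ is holomorphic and $\mathcal V(0)=0$.

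For the pair of Step 1, the solution $v$ is real, by uniqueness. The metric with potential $u$ is uniformly equivalent to $\Phi_*g_B$, and so it is complete. Hence $u$ is the Einstein potential of $\Omega_h$.

We obtain analyticity by the device of letting a group act on the data [see Angenent (1990)]. The complexification $PGL(n+1,\mathbb C)$ of $\mathrm{Aut}(B)$ acts birationally on $\mathbb C^n\times\mathbb C^n$. It preserves $J_0$ and the quadric $\{t=1\}$, and therefore also condition (5.4). Let $\chi$ vary either in a fixed small neighborhood of the identity in this group, or in $G_{2\kappa}$, where $\kappa$ is given and $R$ is large enough. Then $\chi^*(I,f)$ is an element of $\mathcal E$ of size $O(\varepsilon)$ which depends holomorphically on $\chi$. For $\chi\in\mathrm{Aut}(B)$, uniqueness gives $\mathcal V(\chi^*(I,f))=v\circ\chi$. Evaluating at points of $B$, we get:

(a) The function $v$ is real analytic on $B$, and it extends holomorphically to $\mathbb B_{r_0}$, where $r_0>0$ depends only on $n$.

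(b) For real $s$, the functions $v(s,\cdot)$ and $\partial_sv(s,\cdot)$ extend holomorphically to $G_{2\kappa}$, where they are $O(\varepsilon)$ uniformly in $s$.

*Step* 4. *Continuation in the radial variable.* Fix $s_*\le-2$ such that $|r|<r_0$ for $\operatorname{Re}s\le s_*+1$. The closed set

$$\Sigma=\{s;\ |\operatorname{Im}s|\le\pi,\ |t|\le5\}$$

does not contain $\pm i\pi$. The function $|\operatorname{Re}s-i\pi|-|\operatorname{Im}s|$ therefore has a positive minimum $3d$ on $\Sigma$. For real $s_0\ge s_*$, put

$$\varrho(s_0)=\min(4,\ |s_0-i\pi|-2d).$$

Each $s\in\Sigma$ with $\operatorname{Re}s=s_0$ satisfies $|s-s_0|<\varrho(s_0)$. On the disks $|s-s_0|<\varrho(s_0)+d$, the functions $r$, $1/r$ and $(1-t)^{1/2}$ are holomorphic, and they are bounded by a constant depending only on $n$.

Let $W$ be the vector with components $v$, $v_s$, $X_iv$, $X_iv_s$ and $X_iX_jv$. We express (5.3) in the frame $(Y_j)$, by means of (∗) and the formula $d\alpha(Y,Y')=Y\alpha(Y')-Y'\alpha(Y)-\alpha([Y,Y'])$. The left side, divided by $\omega_0^n$, becomes a polynomial in $W$ and $v_{ss}$. For $s$ in the above disks and $g\in G_\kappa$, its coefficients are holomorphic, and each is a bounded function of $s$ alone plus $O(\varepsilon)$. In the linearization, the coefficient of $v_{ss}$ is $1/t$. We can therefore solve for $v_{ss}$:

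$$(5.5)\qquad v_{ss}=\mathcal L(s)W+\mathcal R(s,g,W),\qquad\mathcal R=O(\varepsilon+|W|^2).$$

Here $\mathcal R$ is holomorphic for $W$ in a fixed neighborhood of $0$, uniformly in $s_0$. The linear form $\mathcal L(s)$ does not depend on $g$ or $h$. Its bound therefore depends only on $n$, and not on $\kappa$.

We now apply the method of majorants. For a function $F$ on $U(n)$, and for a series $F=\sum_jF_j(g)(s-s_0)^j$, put respectively

$$|F|_\sigma=\sum_{k\ge0}\frac{\sigma^k}{k!}\max_{i_1,\dots,i_k}\ \sup_{U(n)}|X_{i_1}\cdots X_{i_k}F|,\qquad[F](y,\sigma)=\sum_{j\ge0}|F_j|_\sigma\,y^j .$$

If $\ll$ denotes coefficientwise comparison in $(y,\sigma)$, then

$$[FF']\ll[F][F'],\qquad[X_iF]\ll\partial_\sigma[F],\qquad[\partial_sF]=\partial_y[F].$$

Apply the Cauchy inequalities to $F(ge^{a_1X_{i_1}}\cdots e^{a_kX_{i_k}})$ on the polydisk $|a_j|\le2e\sigma/k$. This gives

$$(5.6)\qquad |F|_\sigma\le2\sup_{G_{\kappa/2}}|F|\qquad\text{if }\kappa>2e^{2e\sigma}.$$

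Let $N$ be the sum of the series $[W_\nu]$ over the components of $W$, expanded at $s_0$. We have $[\mathcal LW]\ll c(y)N$, where $c(y)\le c_0$ for $y\le\varrho(s_0)$ and $c_0$ depends only on $n$. Let $\sigma_1$ be a number to be fixed in Step 5 in terms of $n$ and $R_0$, and put

$$M=n^2(c_0+2),\qquad\sigma_0=\sigma_1+4M.$$

Choose $\kappa$ so that (5.6) holds for $\sigma=\sigma_0+1$. This determines how large $R$ must be.

By (5.5), (5.6) and the Cauchy inequalities, $[v_{ss}]\ll Q(y,\sigma,N)$, where $Q(y,\sigma,x)$ is a series with nonnegative coefficients such that

$$Q=c(y)x+O(\varepsilon+x^2)$$

for $y\le\varrho(s_0)$, $\sigma\le\sigma_0+1$ and small $x$. The components of $\partial_sW$ are $v_s$, $v_{ss}$, $X_iv_s$, $X_iv_{ss}$ and $X_i(X_jv_s)$. Hence

$$(5.7)\qquad\partial_yN\ll n^2(1+\partial_\sigma)\{N+Q(y,\sigma,N)\}.$$

The coefficient of $y^j$ on the right involves only the coefficients of $N$ of order at most $j$ in $y$. So (5.7) also holds for each truncation $N_J$ of $N$ in $y$. These truncations converge for $\sigma\le\sigma_0+1$, because (b) and (5.5) show inductively that every Taylor coefficient of $W$ is holomorphic on $G_\kappa$.

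Put $\nu(y)=N_J(y,\sigma_0-My)$ for $0\le y\le\varrho(s_0)$. By (5.7),

$$\nu'\le n^2(\nu+Q+Q_\sigma)+\{n^2(1+Q_x)-M\}\,\partial_\sigma N_J .$$

As long as $\nu$ and $\varepsilon$ are below a fixed small constant, we have $Q_x\le c_0+1$. The last term is then nonpositive, and $\nu'\le O(\nu+\varepsilon)$. By (b), $\nu(0)=O(\varepsilon)$. For small $\varepsilon$, Gronwall's lemma therefore gives $\nu=O(\varepsilon)$ on the whole interval, uniformly in $J$ and $s_0$.

Thus the Taylor series of $v$ at $s_0$ converges for $|s-s_0|\le\varrho(s_0)$. These sums agree with each other, and with the extension in (a), since they all equal $v$ on the real axis. We conclude that $v$ is holomorphic in $s$ near $\Sigma$, and that

$$(5.8)\qquad|v(s,\cdot)|_{\sigma_1}=O(\varepsilon)\qquad\text{for }s\in\Sigma,\ \operatorname{Re}s\ge s_* .$$

*Step* 5. *Expansion in spherical harmonics.* Let $v_l(s)$ be the component of degree $l$ of $v(s,\cdot)$ on the unit sphere, with the $L^2$ norm for the uniform probability. The Laplacian of the sphere is $X_1^2+\cdots+X_{2n-1}^2$, and it acts on $v_l$ by $-l(l+2n-2)$. The terms of even order in (5.8) therefore give

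$$(5.9)\qquad\cosh\big(\sigma_1l/\sqrt{2n}\big)\,\|v_l(s)\|=O(\varepsilon),$$

uniformly in $l$.

Put $P_l=r^{-l}v_l$. By (a), $P_l$ is a holomorphic function of $t$ near $t=0$. The map $s\mapsto t$ sends the strip $|\operatorname{Im}s|<\pi$ conformally onto the plane slit along $(-\infty,0]$ and $[1,\infty)$. The values of $P_l$ on the two sides of $(-5,0)$ are analytic and coincide near $0$, so they coincide everywhere. Hence $P_l$ is holomorphic on $\mathcal S$.

If $|t|\ge1/4$, then $|e^s|\ge1/5$, and so (5.9) applies. Using the maximum principle for $|t|\le1/4$, we obtain

$$\|P_l(\tau)\|\le O(\varepsilon)\,2^le^{-\sigma_1l/\sqrt{2n}},\qquad\tau\in\mathcal S .$$

We regard $P_l(\tau)$ as a homogeneous harmonic polynomial of degree $l$ in $(z,w)$. Its supremum on $\mathbb B_{R_0+1}$ is at most $C_1^l\|P_l(\tau)\|$, where $C_1$ depends only on $n$ and $R_0$. Fix $\sigma_1$ so that $e^{\sigma_1/\sqrt{2n}}\ge4C_1$. Then

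$$E_0(z,w,\tau)=a(z,w)+\sum_{l\ge0}P_l(\tau)(z,w)$$

is holomorphic and $O(\varepsilon)$ on $\mathbb B_{R_0+1}\times\mathcal S$. It is real when $w=\bar z$ and $\tau$ is real. By (5.2), we have on $B$

$$u\circ\Phi=-\log(1-t)+a+v=-\log(1-t)+E_0(z,\bar z,t).$$

For small $\varepsilon$, the functions $T=t\circ\Phi^{-1}$ and $E(\cdot,\tau)=E_0(\Phi^{-1}(\cdot),\tau)$ therefore satisfy (2.4), (i) and (ii). □
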